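# The complexity of optimal cross-over designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider universally optimal approximate cross-over designs when carry-over lasts for $m$ periods and may interact with the direct effect. The general method for finding them searches over the partitions of the $k$ periods, and we ask when this search can be avoided. A polynomial algorithm exists for every model with $m=1$, and for every $m$ when the number $t$ of treatments is bounded. However, there is a single model of finite order, with independent errors, for which the design problem for total effects is NEXP-complete, although its only inputs are $k$ and $t$. For weighted effects in the full interaction model of any large fixed order, the optimal information can be computed in quasi-polynomial time if and only if EXP = NEXP. We also give explicit designs whose efficiency tends to one as $k$ grows.

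## 1. Introduction

In a cross-over trial, the response to a treatment may depend on the treatments given before it. If this dependence reaches back $m$ periods, there is one effect $\xi_c$ for each list $c$ of $m+1$ consecutive treatments. A model is a system of linear restrictions on these effects. For $m=1$, familiar choices are the additive model and the self and mixed carry-over model of Afsarinejad and Hedayat (2002).

The full interaction model imposes no restrictions. It is due to Sen and Mukerjee (1987), and Bose and Mukherjee (2000) consider higher orders. Under this model the experimenter has to choose the effect of interest. Park et al. (2011) average over the preceding treatment. Bailey and Druilhet (2014) study total effects, which describe a treatment used on its own.

For any such model, optimal approximate designs can in principle be found by the method of Kushner (1997) and Kunert and Martin (2000), as extended by Druilhet and Tinsson (2009) and Bailey and Druilhet (2014). It attaches a convex quadratic to each partition of the $k$ periods into at most $t$ parts, and solves a maximin problem. The obstacle is the number of partitions. Bailey and Druilhet report solutions for $k\le7$. Kong, Zhang and Zheng (2022) find the general algorithm unaffordable from $k=15$ onwards.

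Larger values of $k$ have been handled by identifying the supporting sequences, with a separate argument for each model and effect; see Kushner (1998), Kunert and Stufken (2002), Zheng (2015) and Kong, Zhang and Zheng (2022). It is natural to ask whether these are instances of a general solution, giving the optimal design for every model and all $k$ and $t$.

In this paper we show that such a solution exists for first-order carry-over, but not for carry-over of all orders. One class of sequences, of polynomial size, serves for every first-order model and every weighted effect (Theorem 5). For every order, a polynomial algorithm exists when $t$ is bounded, and nearly optimal designs can be written down under full interaction.

Our main result, Theorem 9, is that finding the optimum itself is intractable. There is one fixed model for which the problem for total effects is NEXP-complete as a function of $k$ and $t$. Unless EXP = NEXP, there is no polynomial algorithm for weighted effects in the unrestricted full interaction model of large fixed order. Moreover, it is undecidable whether a proposed bound on the information is ever attained (Corollary 13).

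Earlier hardness results in optimal design, such as those of Welch (1982) and Černý and Hladík (2012), concern exact designs on a list of candidate points that is part of the input. Here the designs are approximate and the model is fixed. Our source of hardness is the tiling theorem of Gottesman and Irani (2013), who also observe that local constraints along a line give an easy problem. The new ingredient is the role of the subject effects. They reward equal replication within a sequence, and we show that this condition can carry data between distant periods. Encoding a matching by numbers with a prescribed sum is classical [Garey and Johnson (1979)], as is checking a memory by comparing what is written with what is read [Blum et al. (1994)].

## 2. The designs and the models

There are $n$ subjects, $t\ge2$ treatments and $k>m$ periods. For a sequence $s=(s_1,\ldots,s_k)$ of treatments, put $s_j=0$ when $j\le0$. The *cell* in period $j$ is $c_j(s)=(s_{j-m},\ldots,s_j)$. A cell $c$ is *complete* if it contains no $0$, and $u(c)$ denotes its last entry. If subject $i$ receives $s$, the response in period $j$ is

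$$Y_{ij}=\alpha_j+\beta_i+\xi_{c_j(s)}+\varepsilon_{ij}.$$

The period effects $\alpha_j$ and subject effects $\beta_i$ are fixed. The errors are independent, with mean zero and equal variances.

The symmetric group $S_t$ acts on the cells by relabelling treatments. Its orbits are called *patterns*, and their number is bounded in terms of $m$. A *model of order $m$* is an $S_t$-invariant subspace $\mathcal V$ of vectors $\xi$ which contains all vectors of the form $\xi_c=\tau_{u(c)}$. In the full interaction model, $\mathcal V$ is the whole space.

Let $w$ be a probability vector on the complete patterns. The corresponding *weighted effect* of treatment $u$ is

$$\phi_u=\sum_P w_P\,\operatorname{mean}\{\xi_c: c\in P,\ u(c)=u\}.$$

We write $\phi=K'\xi$. Total effects put all the weight on the constant pattern. Least-squares means take $w_P$ proportional to the size of $P$.

An approximate design $d$ is a probability distribution $\pi$ on the sequences. It is *symmetric* if $\pi$ is invariant under $S_t$. It is *universally optimal* if it maximises every criterion of the information matrix that is concave, nondecreasing and invariant under relabelling [Kiefer (1975)].

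A *run* is a maximal set of consecutive periods with the same treatment. Square brackets around a condition denote its indicator.

## 3. Information matrices for weighted effects

### 3.1. Symmetric designs

The information matrix for $\xi$ is defined by

$$\xi'C_d[\xi]\xi=n\min_\alpha\sum_s\pi(s)\min_\beta\sum_j\bigl(\xi_{c_j(s)}-\alpha_j-\beta\bigr)^2 .$$

By Gaffke (1987), $C_d[\phi]$ is the minimum of $L'C_d[\xi]L$ in the Loewner ordering. The minimum is over the *admissible* matrices $L$, those with columns in $\mathcal V$ and $K'L=I_t$.

Let $Q_t$ be the projector orthogonal to the all-one vector $\mathbb I_t$, and put $f_u=\{t/(t-1)\}^{1/2}Q_te_u$. These are unit vectors with sum zero, and $\langle f_u,f_v\rangle=-1/(t-1)$ for $u\ne v$. Hence

$$\Bigl\|\sum_uA_uf_u\Bigr\|^2=\frac{t\sum_uA_u^2-(\sum_uA_u)^2}{t-1}=\frac{\sum_{u<v}(A_u-A_v)^2}{t-1}.\tag{1}$$

Consider maps $z$ from the cells to $\mathbb I_t^\perp$ that commute with $S_t$. For such a map, $\|z_c\|$ and $\langle z_c,f_{u(c)}\rangle$ depend only on the pattern $P$ of $c$. Denote them by $\|z_P\|$ and $a_P(z)$. Let $\mathcal Z$ be the affine space of these maps whose coordinates lie in $\mathcal V$ and which satisfy $\sum_Pw_Pa_P(z)=1$. Put

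$$h_s(z)=\sum_j\|z_{c_j(s)}\|^2-\frac1k\Bigl\|\sum_jz_{c_j(s)}\Bigr\|^2,\qquad H(\pi)=\min_{z\in\mathcal Z}\sum_s\pi(s)h_s(z).\tag{2}$$

The next lemma is the reduction of Bailey and Druilhet (2014), adapted to the present setting.

**Lemma 1.** *A symmetric design has $C_d[\phi]=(n/t)H(\pi)Q_t$. A symmetric design that maximises $H$ is universally optimal.*

*Proof.* The matrix with rows $e_{u(c)}'$ is admissible and maps $\mathbb I_t$ to a constant vector. Therefore $C_d[\phi]\mathbb I_t=0$. The matrix $C_d[\phi]$ is concave in $\pi$, so averaging a design over $S_t$ does not decrease any criterion.

Let $d$ be symmetric. Then $C_d[\phi]$ is a multiple of $Q_t$, and its trace is the minimum of $\operatorname{tr}(Q_tL'C_d[\xi]LQ_t)$. This function of $L$ is convex and invariant, so we may assume that $c\mapsto L_c$ commutes with $S_t$, where $L_c'$ is row $c$. Then $z_c=\{t/(t-1)\}^{1/2}Q_tL_c$ defines an element of $\mathcal Z$.

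Conversely, let $z\in\mathcal Z$. The vector $\sum_cK_{cu}z_c$ is fixed by the stabiliser of $u$, so it is a multiple of $f_u$. By the normalisation, it equals $f_u$. Thus $L_c=\{(t-1)/t\}^{1/2}z_c+\mathbb I_t/t$ is admissible.

Finally, symmetry gives $\sum_s\pi(s)z_{c_j(s)}=0$ for each $j$, so the minimum over period effects is at zero. The trace is therefore $nH(\pi)(t-1)/t$. ∎

The quadratic $h_s$ is unchanged when $s$ is relabelled. So any distribution $\pi$ specifies, by random relabelling, a symmetric design of *value* $H(\pi)$. Put $H^*=\max_\pi H(\pi)$. The minimax theorem gives

$$H^*=\inf_{z\in\mathcal Z}\max_sh_s(z).\tag{3}$$

### 3.2. The size of the maximin problem

The vector $z_c$ is fixed by the stabiliser of $c$, so it is a combination of the $f_v$ for treatments $v$ in $c$. Index each coefficient by the pattern of $c$ and the first position of $v$ in $c$. The coefficients then form a vector $\gamma$ whose dimension is bounded in terms of $m$.

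For algorithmic purposes, $\mathcal Z$ is presented by rational linear equations in $\gamma$. Running times are for fixed $m$. We suppress factors polynomial in $\log t$ and in the length of these equations.

For each index of $\gamma$, count the periods of $s$ in which treatment $u$ occupies that position in that pattern. Let $x_u$ be the vector of these counts, and call

$$\mu(s)=\Bigl(\sum_ux_u,\ \sum_ux_ux_u'\Bigr)$$

the *moments* of $s$.

**Lemma 2.** *The moments are a bounded number of integers in $[0,k^2]$, and they determine $h_s$. Some optimal design uses a bounded number of sequences, up to relabelling. Given a list of moments, the best proportions on that list and their value can be computed exactly in time polynomial in the length of the list and $\log k$.*

*Proof.* The first term of $h_s$ depends only on the pattern counts, which are entries of $\sum_ux_u$. For the second term, apply (1) to $\sum_jz_{c_j(s)}=\sum_u(\gamma'x_u)f_u$.

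The quadratics $h_s$ lie in a space of bounded dimension. By Carathéodory's theorem, a bounded number of them suffices for any convex combination. There are polynomially many subsets of the list of that size. For each subset, the maximin problem is a first-order problem over the reals with a bounded number of variables and bounded degree. Such problems are solved in polynomial time, with real algebraic numbers as output [Basu, Pollack and Roy (2006), Chapter 14]. ∎

Thus there are only polynomially many distinct quadratics, for every order. The difficulty is to decide which of them occur.

### 3.3. An upper bound and a test for equality

Choose a union of patterns, called *active*, none of which can occur before the last $q$ periods. Put $z^0_c=f_{u(c)}$ for active cells and $z^0_c=0$ for the others.

Call $s$ *balanced* if all treatments occur equally often in its last $q$ periods. Call it *perfect* if, in addition, its last $q$ cells are active. Put

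$$\Psi_s(y)=\sum_{j>k-q}\langle f_{s_j},y_{c_j(s)}\rangle .$$

**Lemma 3.** *Suppose that $z^0\in\mathcal Z$ and $k\ge3$. Then $H^*\le q$, and the following hold.*

(i) *If $\pi$ is supported on perfect sequences and $\sum_s\pi(s)\Psi_s(y)=0$ for all $y\in\mathcal Z-z^0$, then $H(\pi)=q$.*

(ii) *If some $y\in\mathcal Z-z^0$, with all $\|y_c\|\le k^2$, has $\Psi_s(y)\ge1$ for every perfect $s$, then $H^*\le q-k^{-5}$.*

*Proof.* If $s$ is not perfect, either one of its last $q$ cells is inactive, or the quantity (1) for its replications in these periods is at least $1$. In both cases $h_s(z^0)\le q-1/k$.

If $s$ is perfect, then $\sum_jz^0_{c_j(s)}=0$, and so

$$h_s(z^0+y)=q+2\Psi_s(y)+h_s(y).$$

This proves the bound and (i).

For (ii), put $z=z^0-k^{-5}y$ and note that $h_s(y)\le k^5$. If $s$ is perfect, then $h_s(z)\le q-k^{-5}$. Otherwise, the Cauchy–Schwarz inequality gives

$$h_s(z)\le q-k^{-1}+2k^{-2}+k^{-5}\le q-k^{-5}.$$

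Now apply (3). ∎

## 4. Optimal and efficient designs in tractable cases

### 4.1. First-order carry-over

**Lemma 4.** *Let $a$ and $b$ be treatments, possibly equal. Let $R\ge2$, and let $e_u$ be nonnegative integers with sum $R-2$. Consider words of length $R$ that begin with $a$, end with $b$, contain each $u$ in $e_u$ other positions, and have no equal neighbours. Such a word exists if and only if*

$$2e_u\le R-1-[u=a]-[u=b]\qquad\text{for all }u.\tag{4}$$

*Proof.* Other treatments must separate the occurrences of $u$, and must fill each end not filled by $u$. This gives (4).

For sufficiency, use induction on $R$. When $R=2$, condition (4) says that $a\ne b$. Let $R\ge3$. At most one $u\ne a$ gives equality in (4), since two would give $2\sum e_u\ge2R-3$. If there is one, it has $e_u>0$, and we choose it as the second letter. Otherwise choose any $u\ne a$ with $e_u>0$, which exists because $2e_a\le R-2$. After deleting the first letter, (4) holds for length $R-1$, with first letter $u$ and with $e_u$ reduced by one. ∎

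The *type* of a treatment $u$ in a sequence is $(n_u,r_u)$, its numbers of periods and of runs. Call $s$ *simple* if the treatments occurring in it, apart from $s_1$ and $s_k$, have at most four different types.

**Theorem 5.** *For every model of order one, every weighted effect, and all $k$ and $t$, some universally optimal design is supported on simple sequences. It can be found in time polynomial in $k$.*

*Proof.* Fix $z$. On the cells $(0,u)$, $(u,u)$ and $(v,u)$, with $v\ne u$, its values are $\gamma_0f_u$, $\gamma_1f_u$ and $\gamma_2f_u+\gamma_3f_v$ respectively. Therefore $\sum_jz_{c_j(s)}=\sum_uA_uf_u$, where

$$A_u=\gamma_1(n_u-r_u)+(\gamma_2+\gamma_3)r_u+(\gamma_0-\gamma_2)[u=s_1]-\gamma_3[u=s_k].$$

Both $\sum_uA_u$ and $\sum_j\|z_{c_j(s)}\|^2$ depend on $s$ only through $R=\sum_ur_u$. So, for fixed $R$, $h_s(z)$ is a decreasing function of $\sum_uA_u^2$.

Among the sequences maximising $h_s(z)$, choose one that minimises $\sum_u(n_u^2+r_u^2)$. Suppose that it is not simple. Then two of its treatments, other than $s_1$ and $s_k$, have distinct types that are congruent modulo $2$. Replace both types by their midpoint, as in the parity argument of Eisenbrand and Shmonin (2006).

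This preserves $R$, the inequalities $1\le r_u\le n_u$, and (4). By Lemma 4 the new runs can be ordered, and the $n_u$ periods can then be shared among the $r_u$ runs. The value of $\sum_uA_u^2$ has not increased, while $\sum_u(n_u^2+r_u^2)$ has decreased. This is a contradiction.

Hence the maximum in (3) is always attained by a simple sequence. The minimax theorem, applied to simple sequences alone, gives a design on them with value $H^*$.

The quadratic of a simple sequence is determined by at most six types, four multiplicities, and whether $s_1=s_k$. We list these polynomially many possibilities, test and realise them by Lemma 4, and apply Lemma 2. ∎

This includes total effects under the additive model, for which Bailey and Druilhet (2014) note the absence of results outside circular designs. It also includes least-squares means under full interaction.

### 4.2. A bounded number of treatments

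**Proposition 6.** *For fixed $m$ and $t$, a universally optimal design can be found in time polynomial in $k$, for every model and weighted effect.*

*Proof.* Describe the first $j$ periods of a sequence by the last cell and the number of occurrences of each cell. There are polynomially many descriptions. Those for $j+1$ are obtained from those for $j$ by appending a treatment, and we keep one representative of each. The descriptions for $j=k$ determine the moments, so Lemma 2 applies. ∎

### 4.3. Explicit designs for every order

Let $\mathcal F$ be the polytope of probability vectors $p$ on complete patterns for which the first $m$ entries and the last $m$ entries have the same pattern distribution. Spread each $p_P$ evenly over its cells. The two marginal distributions then coincide, so $p$ defines a stationary Markov chain of order $m$ that is invariant under $S_t$. This use of Markov chains goes back to Kiefer and Wynn (1984). Put

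$$\eta=\max_{p\in\mathcal F}\ \min_{z\in\mathcal Z}\ \sum_Pp_P\|z_P\|^2 .$$

This problem has bounded dimension and does not involve $k$. Under full interaction, the inner minimum is $(\sum_{w_P>0}w_P^2/p_P)^{-1}$.

**Theorem 7.** *Suppose that the effects of incomplete cells are unrestricted and that $k>4(m+1)$. Put $b=\lceil\sqrt{k/(m+1)}\,\rceil$. Let $\pi$ consist of $b$ independent stretches, each of length $\lfloor k/b\rfloor$, from a chain attaining $\eta$, with any remaining periods filled arbitrarily. Then*

$$H(\pi)\ge\Bigl(1-2\sqrt{(m+1)/k}\Bigr)H^* .$$

*Proof.* Given any design, close each sequence into a circle. The mean pattern frequencies form a vector $p\in\mathcal F$. Taking $z$ to vanish on incomplete cells shows that $H^*\le k\eta$.

Now fix $z\in\mathcal Z$, and let $p$ attain $\eta$. Put $V=\sum_Pp_P\|z_P\|^2\ge\eta$ and $l=\lfloor k/b\rfloor-m$. Since $h_s(z)=\min_\beta\sum_j\|z_{c_j(s)}-\beta\|^2$, it does not increase if we keep only the $bl$ cells that lie within stretches.

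The sums of $z$ over the stretches are independent and have mean zero. Each has expected squared norm at most $l^2V$. Hence the expectation of $h_s(z)$ is at least $blV-lV\ge(b-1)l\eta$. Finally,

$$\frac{(b-1)l}{k}\ge1-\frac1b-\frac{(b-1)(m+1)}k\ge1-2\sqrt{\frac{m+1}k}.\qquad∎$$

For weights well inside $\mathcal F$, the optimum is known exactly.

**Proposition 8.** *Under full interaction, let $k=m+rt$ with $r\ge m$. Suppose that $w\in\mathcal F$, and that $\mathcal F$ contains every point of its affine hull within $\ell_1$-distance $2m/r$ of $w$. Then $H^*=k-m$.*

*Proof.* Make all complete cells active, with $q=rt$. By Lemma 3(i), it is enough to find a distribution on balanced sequences whose mean pattern frequencies in the last $q$ periods are $w$.

Given $p\in\mathcal F$, take a stretch of length $r$ from its chain. Follow it by its images under the other $t-1$ powers of a $t$-cycle, and copy the last $m$ entries to the front. The sequence is balanced. Its frequencies lie in $\mathcal F$, and their mean is within $2m/r$ of $p$.

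So the convex hull $\mathcal E\subseteq\mathcal F$ of such frequencies comes within $2m/r$ of every point of $\mathcal F$. If $w\notin\mathcal E$, separate them strictly by a linear functional on the affine hull. Moving a distance $2m/r$ from $w$, in the direction of steepest increase, gives a point of $\mathcal F$ at distance more than $2m/r$ from $\mathcal E$. This is a contradiction. ∎

For example, take $m=1$ and $k=rt+1$ with $r\ge2$, and use exponents for repetition. Give proportion $r/\{t(r-1)\}$ to $[\,t\ 1^r\,2^r\cdots t^r\,]$ and the rest to $[\,t\ (1\,2\cdots t)^r\,]$. The constant pattern has mean frequency $1/t$. By Lemma 3(i), the resulting symmetric design is universally optimal for least-squares means.

## 5. Intractability of the general problem

### 5.1. The main result

The classes EXP and NEXP consist of the problems decidable in deterministic and nondeterministic time $2^{N^{O(1)}}$, where $N$ is the input length. The assumption EXP ≠ NEXP is the exponential-time analogue of P ≠ NP. Quasi-polynomial time means time $\exp\{(\log k)^{O(1)}\}$.

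**Theorem 9.** *There is an integer $m_0$ such that the following hold for every $m\ge m_0$.*

(a) *There is a model of order $m+1$, defined by one rule for all $k$ and $t$, in which $H^*\le k-m$ for total effects, and in which it is NEXP-complete to decide whether equality holds, given $k$ and $t$ in binary.*

(b) *Consider either total effects in that model, or the full interaction model of order $m$ with the weights $w$ as part of the input. In each case, $H^*$ can be computed in quasi-polynomial time if and only if EXP = NEXP. If EXP ≠ NEXP, no quasi-polynomial algorithm approximates $H^*$ within $k^{-6}$, or lists a design whose value is within $k^{-6}$ of $H^*$.*

Since P ≠ NEXP, part (a) has an unconditional consequence. No closed-form solution for that model can decide whether $H^*=k-m$ in time polynomial in the numbers of digits of $k$ and $t$.

The proof occupies Sections 5.2–5.5. A set of *tiling rules* consists of a finite set of tiles, the permitted horizontal and vertical pairs, and the tiles permitted on each side and at each corner of a square. We use the following result.

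> *Gottesman and Irani (2013).* There is a fixed set of tiling rules for which it is NEXP-complete to decide, given $g$ in binary, whether the $g\times g$ grid can be tiled.

Their rules restrict only the corners of the boundary. The construction below applies to any rules.

### 5.2. From tilings to words

Consider a finite alphabet in which each letter $\sigma$ carries two integers $\sigma^-,\sigma^+\in\{0,\ldots,\kappa\}$. There are disjoint sets of *initial* and *terminal* letters, and a rule saying which letters may follow which. Nothing may precede an initial letter or follow a terminal one.

A word $\sigma_1\cdots\sigma_\nu$ is *valid* if it begins with an initial letter, ends with a terminal letter, and obeys this rule. It is *matched with shift $g\in\mathbb Z$* if

$$\{(i+g,\sigma_i^+):\sigma_i^+\ne0\}=\{(i,\sigma_i^-):\sigma_i^-\ne0\}.\tag{5}$$

**Lemma 10.** *From any tiling rules one can construct such an alphabet with the following property. A valid word of length $\nu$, matched with shift $g$, exists if and only if $g\ge2$, $\nu=g^2$, and the $g\times g$ grid can be tiled. In such a word, $\sigma_i^-=0$ exactly when $i\le g$, and $\sigma_i^+=0$ exactly when $i>\nu-g$.*

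*Proof.* Allow each tile to carry either, both or neither of two marks, *left* and *diagonal*. Number the marked tiles $1,\ldots,\kappa$. Consider words of triples $(\theta_i,\sigma_i^-,\sigma_i^+)$, where $\theta_i$ is a marked tile. Start a new row at each left tile, and impose three conditions.

1. The tile $\theta_1$ is left, and there are at least two rows. We have $\sigma_i^-=0$ exactly in the first row. We have $\sigma_i^+=0$ in the last row and $\sigma_i^+=\theta_i$ elsewhere.
2. The rows obey the horizontal, side and corner rules. If $\sigma_i^-\ne0$, then $\sigma_i^-$ is permitted below $\theta_i$, and is left if and only if $\theta_i$ is left.
3. The first and last tiles are diagonal. For $i>1$, $\theta_i$ is diagonal if and only if it is not left and $\sigma_{i-1}^-$ is a diagonal tile.

A finite automaton can check these conditions. Choose one with no arc into its initial state, no arc out of its single final state, and no arc directly between them. Take its arcs as the letters.

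Suppose that (5) holds. Comparing the least and greatest indices shows that the first and last rows have length $g$. It follows that $\sigma^-_{i+g}=\theta_i$ for $i\le\nu-g$. The left marks therefore have period $g$, all rows have length $g$, and the vertical rules hold. By condition 3, the diagonal tiles are those in row $j$ and column $j$ for some $j$. The last tile is diagonal, so there are $g$ rows.

Conversely, a tiling read row by row, with these marks, gives a valid matched word. ∎

### 5.3. From words to treatment sequences

An *instruction* is a pair $(\sigma,X)$, where $\sigma$ is a letter and $X\in\{A,B,C,E\}$. A *programme* is obtained from a valid word by replacing each $\sigma_i$ by a *round*. The round consists of:

- $a_i\ge1$ copies of $(\sigma_i,A)$;
- $b_i\ge1$ copies of $(\sigma_i,B)$;
- one or more copies of $(\sigma_i,C)$;
- one copy of $(\sigma_i,E)$.

Let $\rho_i$ be the length of the round. Whether a list of instructions is a programme depends only on its first and last members and its consecutive pairs.

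There are seven *registers*, numbered $0,\ldots,6$. Put $M=3(\kappa+1)$. An instruction $I=(\sigma,X)$ makes a positive *demand* $\delta_h(I)$ on register $h$, as shown in the table. In the exceptional case listed, the demand is $M$ instead.

| $h$ | Demand $\delta_h(\sigma,X)$ | Exception | Total over round $i$, outside the exception |
|---|---|---|---|
| 0 | $2M$ | none | $2M\rho_i$ |
| 1 | $M+[X=A]$ | $\sigma$ initial | $M\rho_i+a_i$ |
| 2 | $M-[X\in\{A,E\}]$ | $\sigma$ terminal | $M\rho_i-a_i-1$ |
| 3 | $M+[X=B]$ | $\sigma$ initial | $M\rho_i+b_i$ |
| 4 | $M-[X\in\{B,E\}]$ | $\sigma$ terminal | $M\rho_i-b_i-1$ |
| 5 | $M-\sigma^--[X=A]$ | $\sigma^-=0$ | $M\rho_i-\sigma_i^-\rho_i-a_i$ |
| 6 | $M+\sigma^++[X=B]$ | $\sigma^+=0$ | $M\rho_i+\sigma_i^+\rho_i+b_i$ |

Choose distinct positive integers $p(I,h)$, and an integer $\Lambda>2\max p(I,h)$. A *step* for instruction $I$ consists of fourteen runs, assigned to registers $0,\ldots,6,0,\ldots,6$ in that order. The first run of register $h$ has length $p(I,h)$, and the second has length $\Lambda\delta_h(I)-p(I,h)$.

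All these lengths are distinct modulo $\Lambda$. So the length of a run determines its instruction and its place in the step. Let $\ell$ be the greatest length, put $m_0=10\ell$, and fix $m\ge m_0$.

A *code sequence* consists of a *lead-in* run of $m$ periods followed by the steps of a programme. Adjacent runs have different treatments, and there are two further conditions.

(R1) Within a round, all runs of a given register have the same treatment.

(R2) Registers 1 and 3 in round $i+1$ have the treatments of registers 2 and 4, respectively, in round $i$.

Both conditions reduce to equalities between runs at most seven apart, and the run lengths determine which equalities are required.

A *window* is a list of $m+1$ consecutive treatments. It *displays* a run if it contains the run and one period on each side. A window is *legal* if, up to relabelling, it occurs in a code sequence on some number of treatments. It is *opening* or *closing* if, up to relabelling, it is respectively the first or last window of a code sequence.

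A legal window is a *step window* if its last period begins a run and the preceding run has length $p(I,0)$ for some $I$. It is also a *round window* if $I$ has the form $(\sigma,E)$. Let $\omega$ and $\nu$ be the numbers of step windows and round windows in a sequence. In a code sequence, these are the numbers of steps and rounds.

**Lemma 11.** *Suppose that all windows of $s$ are legal. Then only the first can be opening, and only the last can be closing. If the first is opening and the last is closing, then $s$ is a code sequence.*

*Proof.* A legal window ends with at most $\ell$ equal treatments. A window immediately before an opening window ends with $m$ equal treatments, so it is not legal.

A closing window displays the thirteenth run of a step $(\sigma,E)$ with $\sigma$ terminal, followed by the whole fourteenth run. The next window would display the same run followed by one more period. This happens in no code sequence.

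Now suppose that the first window is opening and the last is closing. Then the first run of $s$ has exactly $m$ periods, and every later run has at most $\ell$. Take a later run other than the last, and the window ending one period after it. Since $m\ge10\ell$, this window either displays the seven preceding runs, or reaches more than $\ell$ periods into the first run.

Compare it with a window of the same pattern in a code sequence. Corresponding displayed runs have equal lengths, and a run of more than $\ell$ periods can only be the lead-in. Hence the chosen run has a permitted length and correctly follows its predecessor. It also satisfies (R1) and (R2) with respect to earlier runs.

For the last run, compare the last window of $s$ with the last window of a code sequence in the same way. This also shows that $s$ ends by completing a terminal round. ∎

### 5.4. Equal replication

For any $t\ge2$, put

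$$\rho=t-1,\qquad q=2M\Lambda\,t\rho,\qquad k=m+q.\tag{6}$$

In a balanced sequence, each treatment has $2M\Lambda\rho$ of the last $q$ periods.

**Lemma 12.** *Every balanced code sequence with parameters (6) satisfies $\rho\nu\ge\omega$. There is one with equality if and only if $t=4g^2$ for some $g\ge2$ such that the $g\times g$ grid can be tiled.*

*Proof.* Call the periods of one register in one round an *item*, and measure its size in units of $\Lambda$ periods. The sizes are the totals in the table. By (R1), each treatment receives a union of items, whose total size is $2M\rho$. Register 0 therefore gives $\rho_i\le\rho$ for all $i$. Hence $\omega=\sum_i\rho_i\le\rho\nu$.

Suppose that equality holds, so that every $\rho_i=\rho$. Each item of register 0 uses up its treatment. Every other item has size $M\rho+\Delta$, where

$$|\Delta|<(\kappa+1)\rho=M\rho/3 .$$

One such item is too small to fill a treatment, and three are too large. So each remaining treatment has exactly two items, with opposite values of $\Delta$. In particular, $t=\nu+3\nu=4\nu$.

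The pairs prescribed by (R2) give $a_{i+1}=a_i+1$ and $b_{i+1}=b_i+1$. The other items with $\Delta\ne0$ belong to registers 5 and 6. So the numbers $\sigma_i^+\rho+b_i$ with $\sigma_i^+\ne0$ are paired bijectively with equal numbers $\sigma_j^-\rho+a_j$ with $\sigma_j^-\ne0$.

Since $0<a_j,b_i<\rho$, each such equality means that $\sigma_i^+=\sigma_j^-$ and $b_i=a_j$. The latter says that $j=i+g$, where $g=b_1-a_1$. Thus (5) holds. By Lemma 10, $\nu=g^2$ and the grid can be tiled.

Conversely, let $t=4g^2$, and take a valid word of length $\nu=g^2$ matched with shift $g$. Put $a_i=i$, $b_i=i+g$ and $\rho_i=\rho$. This leaves at least $2g^2-g-2>0$ instructions $(\sigma_i,C)$ in each round.

Give each item of register 0 its own treatment. Give one treatment to each of the following pairs, where round numbers are read modulo $\nu$:

- register 2 in round $i$ and register 1 in round $i+1$;
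- register 4 in round $i$ and register 3 in round $i+1$;
- register 6 in round $i$ and register 5 in round $i+g$.

This uses $4\nu=t$ treatments. By the table and Lemma 10, each pair has total size $2M\rho$. In particular, the pairs that wrap around consist of two items of size $M\rho$.

Paired items lie in different rounds, and register 0 shares no treatment. Hence adjacent runs have different treatments. Adding a lead-in on any treatment other than the next one gives the required sequence. ∎

### 5.5. Proof of Theorem 9

**The model.** A cell of order $m+1$ consists of one entry followed by $m+1$ further entries, which we call its window. Declare the cell active in any of these cases:

- it is complete and its window is legal;
- its first entry is $0$ and its window is opening;
- it is complete and constant.

Leave $\xi_c$ unrestricted for inactive cells. For an active cell with current treatment $u$ and previous treatment $v$, put

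$$\xi_c=\tau_u+[\text{round}]\,\lambda_u+[\text{step}]\,\lambda_v+([\text{opening}]-[\text{closing}])\,\chi_u .\tag{7}$$

The indicators refer to the window, and $\tau$, $\lambda$ and $\chi$ are unknown vectors. This is a model in the sense of Section 2, and its total effects are the $\tau_u$. Active cells occur only in the last $k-m$ periods, and $z^0\in\mathcal Z$. Lemma 3 gives $H^*\le k-m$.

Let $z\in\mathcal Z$. Averaging over $S_t$ shows that its vector-valued parameters $\tau_u$, $\lambda_u$ and $\chi_u$ can be taken to be multiples of $f_u$. The normalisation gives $\tau_u=f_u$. So the elements of $\mathcal Z-z^0$ are arbitrary equivariant maps on inactive cells, while on active cells they are

$$y_c=\gamma_1([\text{round}]f_u+[\text{step}]f_v)+\gamma_2([\text{opening}]-[\text{closing}])f_u .$$

Take parameters (6), and let $s$ be perfect. Its first window is opening. A constant window cannot follow a legal one, so all its windows are legal. Let $F\in\{0,1\}$ be its number of closing windows. In a step window $u\ne v$, so $\langle f_u,f_v\rangle=-1/\rho$. By Lemma 11,

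$$\Psi_s(y)=\gamma_1(\nu-\omega/\rho)+\gamma_2(1-F).$$

If Lemma 12 provides a balanced code sequence with $\rho\nu=\omega$, then that sequence is perfect and $\Psi_s$ vanishes identically. Lemma 3(i) gives $H^*=q$.

Otherwise, take $\gamma_1=\rho$ and $\gamma_2=k+1$, with $y=0$ on inactive cells. Then $\|y_c\|\le k^2$. If $F=0$, we have $\Psi_s(y)\ge k+1-\omega\ge1$. If $F=1$, then $s$ is a balanced code sequence, so $\Psi_s(y)=\rho\nu-\omega\ge1$. Lemma 3(ii) gives $H^*\le q-k^{-5}$.

Now use the rules of Gottesman and Irani. The map from $g\ge2$ to $t=4g^2$ and the corresponding $k$ is a polynomial-time reduction, so the problem in (a) is NEXP-hard. It belongs to NEXP by Lemma 2, since one can guess a bounded number of sequences and compute their best value. This proves (a).

**Full interaction.** Keep $t=4g^2$ and (6). Complete cells of order $m$ are windows, and we make the legal ones active. For a legal pattern $P$, put

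$$\psi_P=\rho[\text{round}]-[\text{step}]+(k+1)\bigl(2/q-[\text{opening}]-[\text{closing}]\bigr).$$

Let $\mathcal W$ be the set of probability vectors on legal patterns whose entries are multiples of $1/q$ and which satisfy $\sum_Pw_P\psi_P=0$. It can be listed in time polynomial in $k$.

Let $w\in\mathcal W$. Then $z^0\in\mathcal Z$. Define $y_c=\psi_Pf_{u(c)}$ on legal cells and $y_c=0$ elsewhere. Then $y\in\mathcal Z-z^0$ and $\|y_c\|\le k^2$. If a perfect sequence has $O$ opening and $F$ closing windows, then $O,F\in\{0,1\}$ by Lemma 11, and

$$\Psi_s(y)=\rho\nu-\omega+(k+1)(2-O-F).$$

If there is no tiling, this is at least $1$, by Lemmas 11 and 12. So $H^*\le q-k^{-5}$ for every $w\in\mathcal W$.

If there is a tiling, let $s$ be the sequence from Lemma 12, and let $w$ be its vector of pattern frequencies in the last $q$ periods. Then $w\in\mathcal W$. For every $y'\in\mathcal Z-z^0$ we have $\Psi_s(y')=q\sum_Pw_Pa_P(y')=0$. So $H^*=q$ for this $w$.

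**Conclusion.** Suppose that $H^*$ can be approximated within $k^{-6}$ in quasi-polynomial time. Apply the algorithm once in model (7), or once for each $w\in\mathcal W$ under full interaction. Since $k=O(g^4)$, this decides the tiling problem in time $\exp\{(\log g)^{O(1)}\}$. Hence EXP = NEXP. The same follows from an algorithm that lists a nearly optimal design, because its value (2) is found by linear algebra in bounded dimension.

Conversely, the question whether a given integer vector is $\mu(s)$ for some sequence with given $k$ and $t$ is in NEXP. If EXP = NEXP, all the polynomially many candidates can be tested in quasi-polynomial time. Lemma 2 then gives $H^*$. This proves (b). ∎

**Corollary 13.** *No algorithm can take a model of the form (7), together with integers $m$ and $\Gamma$, and decide whether $H^*<k-m$ for all $t\ge2$, where $k=m+\Gamma t(t-1)$.*

*Proof.* The construction is effective in the tiling rules, and the analysis of (7) holds for every $t\ge2$. With $\Gamma=2M\Lambda$, the stated inequality holds for all $t$ if and only if no square of side at least $2$ can be tiled.

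In the standard simulation of a Turing machine by tiles, the rows are successive configurations [van Emde Boas (1997)]. Require a blank starting configuration on the bottom side and a halted one on the top, and allow a halted machine to idle. Then some square can be tiled exactly when the machine halts. ∎

### 5.6. Comments

The hardness needs three features together: carry-over beyond the first order, an unbounded number of treatments, and subject effects. Theorem 5 and Proposition 6 show that the first two are necessary. Without subject effects, the second term of $h_s$ disappears and only the pattern counts matter. The argument of Proposition 6, applied to patterns instead of cells, then gives a polynomial algorithm for all $t$.

The order $m_0$ obtained here is very large. We do not know whether Theorem 5 extends to order two. We have also made no attempt to reduce the degree of the polynomial in that theorem.

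Finally, Theorem 9 concerns the optimum and very close approximations to it. Under full interaction, Theorem 7 achieves a relative loss of order $k^{-1/2}$, whereas Theorem 9 excludes an efficient guarantee of relative loss $k^{-7}$ unless EXP = NEXP. The best exponent between these remains open.
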